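\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\def\D{{\mathbb D}} \def\T{{\mathbb T}} \def\C{{\mathbb C}} \def\Sb{{\mathbb S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Gehring--Hayman inequality in the mean]{Average radial integrability and the Gehring--Hayman inequality for arbitrary analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Gehring--Hayman inequality, which is false for non-univalent functions, holds in the mean for every analytic function in the unit disc. More generally, for any conformal metric of nonpositive curvature and any $0<s<\infty$, the $L^s$ mean of the lengths of the radii is comparable to the $L^s$ mean of the intrinsic distance. Hence the norm of the average radial integrability space $RM(p,q)$, $p,q<\infty$, is equivalent to the one obtained by replacing each radius with the best possible curve. The best constant is $s^{1/2+o(1)}$ as $s\to\infty$. We find the sharp growth condition under which only the distances to boundary points are needed. We also show that, at almost every boundary point, a Hardy or Bloch function has finite radial variation as soon as it maps one curve ending there onto a curve of finite length.
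\end{abstract}

\tableofcontents

\section{Introduction}

In 1962, F.~W. Gehring and W.~K. Hayman \cite{GH} proved that a conformal map $g$ of the unit disc $\D$ sends radii to curves that are almost as short as possible. Namely, there is an absolute constant $K$ such that
\begin{equation}\label{GH}
\int_{[0,z]}|g'(w)|\,|dw|\leq K\inf_\gamma\int_\gamma|g'(w)|\,|dw|,\qquad z\in\D,
\end{equation}
where $\gamma$ runs over the curves in $\D$ joining $0$ to $z$ (see \cite[Theorem 4.20]{Po}). This inequality has become a basic tool of geometric function theory. Bonk, Koskela and Rohde \cite{BKR} extended it to densities satisfying a Harnack inequality and a volume growth condition, and it enters the characterization of Gromov hyperbolicity by Balogh and Buckley \cite{BB}. It also underlies the intrinsic Hardy spaces of Koskela and Benedict \cite{KB,Be}, where $|g(z)-g(0)|$ is replaced by the infimum in \eqref{GH}. These results require univalence or a metric substitute for it. Without such a hypothesis \eqref{GH} fails, even for bounded functions (Example~\ref{ex1}).

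For general analytic functions, the left side of \eqref{GH} has a long history of its own. Rudin \cite{Ru} found Blaschke products whose radial variation is infinite in almost every direction, and Bourgain \cite{Bo} proved that every bounded function has some radius of finite variation. Its role in the boundedness of integration operators on $H^\infty$ was studied in \cite{SSV}. Aguilar-Hern\'andez, Contreras and Rodr\'{\i}guez-Piazza \cite{ACR} placed the integrals along radii in the family of spaces $RM(p,q)$ of analytic functions $f$ such that
$$
\rho_{p,q}(f)=\left(\int_\T\left(\int_0^1|f(r\zeta)|^p\,dr\right)^{q/p}dm(\zeta)\right)^{1/q}<+\infty .
$$
The family contains the Bergman spaces ($p=q$) and, as the limit case $p=\infty$, the Hardy spaces. Aguilar-Hern\'andez and Galanopoulos \cite{AG} showed that, for finite exponents, the radii can be enlarged to Stolz angles, so that $RM(p,q)$ is a tent space.

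This paper goes in the opposite direction. We replace each radius by the curve on which $f$ is smallest. This curve depends on $f$, and it may follow the zeros of $f$ or run as close to the unit circle as it likes. Our main result says that nothing is gained on average: for $0<p,q<\infty$ and every analytic function $f$ in $\D$,
\begin{equation}\label{main}
\rho_{p,q}(f)^q\asymp\sup_{0<r<1}\int_\T\left(\inf_{\gamma:\,0\to r\zeta}\int_\gamma|f(w)|^p\,|dw|\right)^{q/p}dm(\zeta),
\end{equation}
with constants depending only on $q/p$. For $p=1$ and $f=g'$ this is \eqref{GH} in the $L^q$ mean, with no assumption on $g$. It identifies the intrinsic Hardy space of all analytic functions with $\{g: g'\in RM(1,q)\}$, which in particular is a linear space. For $p=q$ it is a converse to the length--area principle: the area integral of $|f|^p$ is controlled by the shortest lengths. To our knowledge, \eqref{main} is new for all values of $p$ and $q$.

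In Section 2 we fix the setting, which is that of conformal metrics of nonpositive curvature. We give two examples that mark the limits of the theory, and we estimate a metric at a point by means of the length of one curve.

Section 3 contains the proof of \eqref{main} (Theorem~\ref{thm:main}). There we also determine the exponent of growth of the best constant. As a consequence, if the infimum in \eqref{GH} is bounded, then the radial variation $V$ satisfies $\exp(cV^a)\in L^1(\T)$ for every $a<2$, and this can fail for every $a>2$ (Corollary~\ref{cor:exp}). The proof combines a two-constants estimate for tangential curves, in the spirit of Lehto and Virtanen \cite{LV}, with a maximal function of Peetre type \cite{Pe}. It ends with the vector-valued inequality of Fefferman and Stein \cite{FS}, which is also the tool used in \cite{ACR} for the Bergman projection.

In the last section we consider curves that end on the circle. We prove that \eqref{main} holds with $r=1$ whenever $\log^+|f(z)|=o(1/(1-|z|))$, and that $o$ cannot be replaced by $O$ (Theorem~\ref{thm:boundary}). Finally, we obtain an almost everywhere version of the Gehring--Hayman theorem for Hardy and Bloch functions (Corollary~\ref{cor:ae}).

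We write $m$ for the normalized Lebesgue measure on $\T=\partial\D$, $\|\cdot\|_s$ for the (quasi-)norm of $L^s(m)$, $|I|$ for the length of an arc, and $M$ for the uncentered Hardy--Littlewood maximal operator on $\T$. The symbol $B(z,r)$ stands for a Euclidean disc and $\omega(z,E,\Omega)$ for harmonic measure. The relation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on the numerical parameters of the statement at hand, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Definition and first properties}

\begin{definition}\label{def}
A \emph{density} is a continuous function $\lambda\geq0$ on a plane domain such that $\log\lambda$ is subharmonic. The length of a curve $\gamma$ is $L_\lambda(\gamma)=\int_\gamma\lambda(w)\,|dw|$. For a density on $\D$, $z\in\D$ and $\zeta\in\T$, we put
\begin{align*}
d_\lambda(z)&=\inf\{L_\lambda(\gamma):\ \gamma\subset\D\text{ joins }0\text{ to }z\},&
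d_\lambda(\zeta)&=\liminf_{z\to\zeta}d_\lambda(z),\\
V_\lambda(\zeta)&=\int_0^1\lambda(r\zeta)\,dr,&
\mathcal I_s(\lambda)&=\sup_{0<r<1}\|d_\lambda(r\,\cdot)\|_s .
\end{align*}
\end{definition}

The main example is $\lambda=|f|^p$ with $f$ analytic, for which $\rho_{p,q}(f)^p=\|V_\lambda\|_{q/p}$. A smooth positive function $\lambda$ is a density exactly when the metric $\lambda|dz|$ has nonpositive curvature.

Curves are piecewise $C^1$ on compact parameter intervals. Since $\lambda$ is continuous, a compact curve can be replaced by a polygonal one with the same end points and almost the same length, in any conformal coordinate. We do so without further comment.

On $\T$, the function $d_\lambda$ is lower semicontinuous, and $d_\lambda(\zeta)\le L_\lambda(\gamma)$ for every curve $\gamma$ that starts at $0$ and tends to $\zeta$. Fatou's lemma and the inequality $d_\lambda(r\zeta)\le V_\lambda(\zeta)$ give
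\begin{equation}\label{trivial}
\|d_\lambda\|_s\le\mathcal I_s(\lambda)\le\|V_\lambda\|_s,\qquad 0<s<\infty.
\end{equation}

Let $\beta$ be the distance of the hyperbolic metric $2|dz|/(1-|z|^2)$, and let $\Sb=\{w:|\im w|<\pi/2\}$. For $\zeta\in\T$, the function $\varphi_\zeta(w)=\zeta\tanh(w/2)$ maps $\Sb$ conformally onto $\D$, and $[0,\infty)$ onto the radius ending at $\zeta$. In $\Sb$ the hyperbolic metric is $|dw|/\cos(\im w)$. We set
$$
\Lambda(z)=\tfrac12(1-|z|^2)\lambda(z),\qquad \lambda_\zeta(w)=\lambda(\varphi_\zeta(w))\,|\varphi_\zeta'(w)|.
$$
Then $\lambda_\zeta$ is a density on $\Sb$, and
\begin{equation}\label{strip}
\Lambda(\varphi_\zeta(w))=\lambda_\zeta(w)\cos(\im w),\qquad V_\lambda(\zeta)=\int_0^\infty\Lambda(\varphi_\zeta(x))\,dx .
\end{equation}

\subsection{First examples}

The first example shows that there is no pointwise inequality, and that \eqref{main} fails for $q=\infty$. Oscillating exponentials in a strip are used for a related purpose in the example of Nazarov, Ivanisvili and Logunov presented in \cite[Section 4]{SSV}.

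\begin{example}\label{ex1}
Let $1/2<\alpha<1$. There is a bounded analytic function $g$, with $g'$ zero free, such that for $\lambda=|g'|$ the function $d_\lambda$ is bounded in $\D$, whereas $V_\lambda(1)=+\infty$ and, for small $t\ne0$,
$$
V_\lambda(e^{it})\gtrsim\big(\log(1/|t|)\big)^{1-\alpha}.
$$
\end{example}

\begin{proof}
For $w=x+iy\in\Sb$ we have $\re(w^2+4)>x^2+1$. Hence $\ell(w)=\frac12\log(w^2+4)$ satisfies $\re\ell(w)=\log(1+|x|)+O(1)$ and $x\im\ell(w)=O(1)$. Therefore
$$
G(w)=\exp\big(-\alpha(1+2iw/\pi)\,\ell(w)\big)\quad\text{satisfies}\quad |G(w)|\asymp(1+|x|)^{-\alpha(1-2y/\pi)}.
$$
Define $g$ by $(g\circ\varphi_1)'=G$, so that $\lambda_1=|G|$. The function $G$ is bounded. Since $2\alpha>1$, it is integrable on a horizontal line close to the lower edge of $\Sb$. Any point of $\Sb$ can be reached from $0$ along this line and two vertical segments. Thus $d_\lambda$ is bounded, and so is $g$.

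By \eqref{strip}, $V_\lambda(1)=+\infty$. If $\zeta=e^{it}$ and $0\le x\le\frac12\log(1/|t|)$, then $\beta(\varphi_\zeta(x),\varphi_1(x))\lesssim|t|e^x\le|t|^{1/2}$. So $\varphi_\zeta(x)=\varphi_1(w)$ with $|w-x|\lesssim|t|^{1/2}$, and $\Lambda(\varphi_\zeta(x))\asymp(1+x)^{-\alpha}$. It remains to integrate in $x$.
\end{proof}

Since $|g'|=|f|^p$ for $f=(g')^{1/p}$, the example applies to every $p$. The next one shows that the values of $d_\lambda$ on $\T$ are not enough in general.

\begin{example}\label{ex2}
Let $f(z)=\exp\frac{1+z}{1-z}$ and $\lambda=|f|^p$. Then $d_\lambda$ is bounded on $\T\setminus\{1\}$, but $V_\lambda\notin L^s$ for any $s>0$.
\end{example}

\begin{proof}
Let $\zeta\neq1$. Join $0$ to $-r$ by a segment, and $-r$ to $r\zeta$ by the arc of $\{|z|=r\}$ that avoids the point $r$. On this arc $\lambda\to1$ uniformly as $r\to1$, so $d_\lambda(\zeta)\le e^p+\pi$. On the other hand, $\log|f(re^{it})|\gtrsim1/|t|$ when $|t|\le1-r\le2|t|$ and $t$ is small. Hence $V_\lambda(e^{it})\geq|t|e^{cp/|t|}$ for some $c>0$.
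\end{proof}

\subsection{Evaluating a density by means of a curve}

We need a two-constants theorem in which the suprema are replaced by lengths. It rests on the conformal invariance of densities, a device that goes back to Beckenbach and Rad\'o \cite{BR}.

\begin{lemma}\label{lem:two}
Let $\Omega$ be a bounded simply connected domain with $\partial\Omega\subset\gamma\cup\sigma$, where $\gamma$ and $\sigma$ are finite unions of segments and circular arcs. Let $\lambda$ be a density on $\Omega$, continuous on $\overline\Omega$. If $z\in\Omega$ and $\omega=\omega(z,\gamma\cap\partial\Omega,\Omega)$, then
$$
\lambda(z)\dist(z,\partial\Omega)\le L_\lambda(\gamma\cap\partial\Omega)^{\omega}\,L_\lambda(\partial\Omega\setminus\gamma)^{1-\omega}.
$$
\end{lemma}

\begin{proof}
Let $\psi:\D\to\Omega$ be conformal with $\psi(0)=z$. Because of the form of $\partial\Omega$, the map $\psi$ is continuous on $\overline\D$, $\psi'\in H^1$, and all but finitely many points of $\partial\Omega$ have at most two preimages (see \cite{Po}). Put $u=(\lambda\circ\psi)|\psi'|$ and $E=\T\cap\psi^{-1}(\gamma)$, so that $m(E)=\omega$. Subharmonicity, and Jensen's inequality on $E$ and on its complement, give
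$$
u(0)\le\exp\int_\T\log u\,dm\le\Big(\frac1\omega\int_Eu\,dm\Big)^{\omega}\Big(\frac1{1-\omega}\int_{\T\setminus E}u\,dm\Big)^{1-\omega}.
$$
The last two integrals are at most $\frac1\pi L_\lambda(\gamma\cap\partial\Omega)$ and $\frac1\pi L_\lambda(\partial\Omega\setminus\gamma)$. Finally, $\omega^{-\omega}(1-\omega)^{\omega-1}\le2$ and $|\psi'(0)|\ge\dist(z,\partial\Omega)$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $\lambda$ be a density on a domain containing $\overline B(z,6r)$, and let $\gamma$ be a curve joining $\overline B(z,r)$ to the complement of $B(z,6r)$. Then
$$
\lambda(z)\lesssim\Big(\frac{L_\lambda(\gamma)}{r}\Big)^{1/2}\Big(\max_{\overline B(z,6r)}\lambda\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Call $A$ the maximum. We may assume that $L_\lambda(\gamma)\le rA$, and that $\gamma$ is a polygonal arc in $\{r\le|w-z|\le6r\}$ joining the two circles. Let $\Omega$ be the component of $B(z,6r)\setminus\gamma$ containing $z$. By Beurling's projection theorem \cite[Section III.9]{GM}, the harmonic measure of $\gamma$ at $z$ is at least that of a radial segment joining the two circles. The latter equals $\frac2\pi\arcsin\frac57>\frac12$. Now apply Lemma~\ref{lem:two}.
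\end{proof}

\begin{lemma}\label{lem:interior}
Let $\lambda$ be a density on $\D$, $\overline B(a,R)\subset\D$, $\nu\ge1$ and $A>0$. Put $r(z)=(R-|z-a|)/12$. Assume that, for each $z\in B(a,R)$, at least one of the following holds:
\begin{enumerate}
\item $\lambda(z)\le A\,r(z)^{-\nu}$;
\item some curve $\gamma$ with $L_\lambda(\gamma)\le A\,r(z)^{1-\nu}$ joins $\overline B(z,r(z))$ to the complement of $B(z,6r(z))$.
\end{enumerate}
Then $\lambda(a)\le C(\nu)AR^{-\nu}$.
\end{lemma}

\begin{proof}
Let $S$ be the maximum of $\lambda\, r^\nu$ on $\overline B(a,R)$. If $S>0$, it is attained at an interior point $z$. In case (1), $S\le A$. In case (2), note that $r(w)\ge r(z)/2$ on $\overline B(z,6r(z))$, so $\lambda\le2^\nu S\,r(z)^{-\nu}$ there. Lemma~\ref{lem:disc} gives $S\lesssim(AS)^{1/2}$. In both cases $S\lesssim A$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $0<s<\infty$. If $\mathcal I_s(\lambda)\le1$, then $\Lambda(a)\lesssim e^{\beta(0,a)/s}$ for all $a\in\D$.
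\end{proposition}

\begin{proof}
By the maximum principle we may assume that $|a|\ge3/4$. Take $R=(1-|a|)/2$ and $z\in B(a,R)$. The disc $B(z,r(z))$ contains an arc of $\{|w|=|z|\}$ of angular length at least $r(z)$. By Chebyshev's inequality, $d_\lambda\lesssim r(z)^{-1/s}$ at some point of this arc. A curve from that point to $0$ leaves $B(z,6r(z))$. Thus Lemma~\ref{lem:interior} applies with $\nu=1+1/s$ and gives $\lambda(a)\lesssim(1-|a|)^{-1-1/s}$.
\end{proof}

\section{The Gehring--Hayman inequality in the mean}

\subsection{The main inequality}

\begin{theorem}\label{thm:main}
For each $0<s<\infty$ there is a constant $K_s$ such that every density $\lambda$ on $\D$ satisfies
$$
\mathcal I_s(\lambda)\le\|V_\lambda\|_s\le K_s\,\mathcal I_s(\lambda).
$$
The best constant verifies $\displaystyle\lim_{s\to\infty}\frac{\log K_s}{\log s}=\frac12$.
\end{theorem}

Some notation is needed for the proof. We say that $\lambda$ has \emph{moderate growth} if $\lambda(z)=O((1-|z|)^{-n})$ for some $n$. In that case, for $N\geq1$ large enough, the maximal function
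$$
\Lambda^*(z)=\sup_{w\in\D}\Lambda(w)\,e^{-N\beta(z,w)}
$$
is finite. It satisfies
\begin{equation}\label{lip}
\Lambda(w)\le\Lambda^*(w)\le e^{N\beta(z,w)}\Lambda^*(z),\qquad z,w\in\D .
\end{equation}

For $T>0$, $x\ge0$ and $\zeta\in\T$, let $E_T(x,\zeta)$ be the infimum of $L_{\lambda_\zeta}(\gamma)$ over the curves $\gamma\subset\Sb$ that join the lines $\re w=x$ and $\re w=x+T$. This function is upper semicontinuous in $(x,\zeta)$. If $z\to\zeta$, then $\re\varphi_\zeta^{-1}(z)\to+\infty$. So a curve from $0$ to a point close to $\zeta$ crosses as many consecutive rectangles of $\Sb$ as we wish, along non-overlapping subarcs. Hence $\sum_{k\ge0}E_T(x+kT,\zeta)\le d_\lambda(\zeta)$ for each $x\geq 0$. For an integer $T$ it follows that
\begin{equation}\label{sumE}
\sum_{j\ge0}E_T(j,\zeta)\le T\,d_\lambda(\zeta),\qquad\int_0^\infty E_T(x,\zeta)\,dx\le T\,d_\lambda(\zeta).
\end{equation}

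The next lemma says that one short crossing makes $\Lambda$ small compared with $\Lambda^*$, however close to the boundary the crossing may be.

\begin{lemma}\label{lem:cross}
Let $0<\theta<1/2$. There are an integer $T=T(\theta)\geq2$ and $r_0=r_0(\theta)>0$ with the following property. If $\Lambda^*$ is finite, $x\ge0$, $\zeta\in\T$ and $\beta(z,\varphi_\zeta(x+T/2))\le r_0$, then
$$
\Lambda(z)\le C(\theta,N)\,E_T(x,\zeta)^\theta\,\Lambda^*(z)^{1-\theta}.
$$
\end{lemma}

\begin{proof}
Consider the rectangle $Q=(-h,h)\times(-\pi/2,b)$, with $h=T/2$ and $1<b<\pi/2$. As $h\to\infty$, the harmonic measure of its lower side at $0$ tends to $b/(b+\pi/2)$. So we can fix $b$, $T$ and $r_0\le1/10$ in such a way that this harmonic measure is at least $\theta$ on $\overline B(0,r_0)$.

Translate the variable in $\Sb$ so that $x+T/2$ becomes $0$. Then $z$ corresponds to a point $w$ with $|w|\le r_0$. Put $A=\Lambda^*(z)$. The hyperbolic distance from $v\in\Sb$ to $\re v$ is at most $\log(2/\cos(\im v))$. Thus \eqref{strip} and \eqref{lip} give
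\begin{equation}\label{box}
\lambda_\zeta(v)\lesssim A\,(\cos(\im v))^{-N-1},\qquad |\re v|\le h .
\end{equation}
Let $\gamma\subset\Sb$ be a simple polygonal crosscut of $R=(-h,h)\times(-\pi/2,\pi/2)$ joining its vertical sides, and let $L=L_{\lambda_\zeta}(\gamma)$. It suffices to prove that $\lambda_\zeta(w)\lesssim L^\theta A^{1-\theta}$. This is clear if $L\ge A$, so we assume that $L<A$.

If $\dist(w,\gamma)\le1/10$, the estimate follows from \eqref{box} and Lemma~\ref{lem:disc} with $r=1/10$.

Suppose now that $\dist(w,\gamma)>1/10$. The crosscut separates $w$ in $R$ from one of the horizontal sides. By symmetry, we may assume that it is the lower one. Let $\Omega$ be the component of $Q\setminus\gamma$ containing $w$. It is simply connected, $\dist(w,\partial\Omega)\ge1/10$, and $\overline\Omega$ does not meet the lower side. The harmonic measure in $Q$ of that side is bounded by $1$ and vanishes on $\partial\Omega\setminus\gamma$. By the maximum principle,
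$$
\omega(w,\gamma\cap\partial\Omega,\Omega)\ge\theta .
$$
We apply Lemma~\ref{lem:two} to the density
$$
\mu(v)=\lambda_\zeta(v)\,\big|(v+i\pi/2)^2-h^2\big|^{N+1}.
$$
The new factor is bounded on $Q$, is bounded below at $w$, and vanishes to order $N+1$ at the two lower corners. By \eqref{box}, $\mu\lesssim A$ on the vertical sides and on the upper side of $Q$. Hence $L_\mu(\partial\Omega\setminus\gamma)\lesssim A$ and $L_\mu(\gamma\cap\partial\Omega)\lesssim L$. Since $L<A$, we obtain $\lambda_\zeta(w)\lesssim L^\theta A^{1-\theta}$.
\end{proof}

From now on $T_0=T(1/4)$ and $E_j(\zeta)=E_{T_0}(j,\zeta)$. For $w\in\D$, let $j(w)$ be the integer part of $\beta(0,w)$, so that $1-|w|\asymp e^{-j(w)}$. Let $I_w$ be the arc of length $e^{-j(w)}$ centered at $w/|w|$ (at $1$ if $w=0$), and put
$$
\widetilde E(w)=\inf_{\xi\in I_w}E_{j(w)}(\xi).
$$

\begin{lemma}\label{lem:absorb}
If $\Lambda^*$ is finite, then
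$$
\Lambda^*(z)\le C(N)\sup_{w\in\D}\widetilde E(w)\,e^{-N\beta(z,w)},\qquad z\in\D.
$$
\end{lemma}

\begin{proof}
Let $w\in\D$, $j=j(w)$, $\xi\in I_w$ and $a=\varphi_\xi(j+T_0/2)$. Then $\beta(w,a)\le R_0$ for an absolute constant $R_0\geq1$. Move $a$ to the origin by an automorphism of $\D$. On the hyperbolic disc of radius $2R_0$, the transplanted density is comparable to $\Lambda$, and $\Lambda^*\asymp\Lambda^*(w)$. So the density is $\lesssim\Lambda^*(w)$ there. By Lemma~\ref{lem:cross}, it is $\lesssim E_j(\xi)^{1/4}\Lambda^*(w)^{3/4}$ on the concentric disc of radius $r_0$. Hadamard's three circles theorem gives an absolute $\eta\in(0,1)$ such that $\Lambda(w)\lesssim E_j(\xi)^\eta\Lambda^*(w)^{1-\eta}$. Taking the infimum in $\xi$ and using \eqref{lip},
$$
\Lambda(w)e^{-N\beta(z,w)}\lesssim\big(\widetilde E(w)e^{-N\beta(z,w)}\big)^\eta\,\Lambda^*(z)^{1-\eta}.
$$
Take the supremum in $w$ and divide by $\Lambda^*(z)^{1-\eta}$.
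\end{proof}

We will add these estimates along a radius. Let $z=\varphi_\zeta(k)$ with $k\ge0$, and let $w\in\D$, $j=j(w)$ and $\xi\in I_w$. We have $|1-\bar zw|\gtrsim e^{-k}+e^{-j}+|\zeta-\xi|$ and
$$
e^{\beta(z,w)}\ge\cosh^2\frac{\beta(z,w)}2=\frac{|1-\bar zw|^2}{(1-|z|^2)(1-|w|^2)}.
$$
Therefore
\begin{equation}\label{geom}
e^{-\beta(z,w)}\lesssim\frac{e^{-k}e^{-j}}{(e^{-k}+e^{-j}+|\zeta-\xi|)^2}.
\end{equation}
In particular $e^{-\beta(z,w)}\lesssim e^{-|j-k|}$, and there is an arc of length $\lesssim e^{\beta(z,w)}|I_w|$ that contains $\zeta$ and $I_w$. Consequently, if $t>0$, $N\ge1+1/t$ and $u\ge0$ is measurable,
\begin{equation}\label{avg}
\Big(\frac1{|I_w|}\int_{I_w}u^t\,|d\xi|\Big)^{1/t}e^{-N\beta(z,w)}\lesssim e^{-|j-k|}\,\big(M(u^t)(\zeta)\big)^{1/t}.
\end{equation}

We also recall two results of Fefferman and Stein \cite[Theorem 1 and Lemma 1]{FS}. For $1<a,b<\infty$ and $v\ge0$,
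\begin{gather}
\Big\|\Big(\sum_j(Mu_j)^a\Big)^{1/a}\Big\|_b\le C(a,b)\Big\|\Big(\sum_j|u_j|^a\Big)^{1/a}\Big\|_b,\label{FS1}\\
\int_\T(Mu)^2v\,dm\le C\int_\T|u|^2Mv\,dm .\label{FS2}
\end{gather}

\begin{proposition}\label{prop:main}
Let $0<s<\infty$. If $\lambda$ has moderate growth, then
$$
\|V_\lambda\|_s\le C(s)\,\|d_\lambda\|_s .
$$
For $s\ge2$ and any $0<\theta<1/2$, one can take $C(s)=C(\theta)s^{1-\theta}$.
\end{proposition}

\begin{proof}
We may assume that $d_\lambda\in L^s$. Put $t=\frac12\min\{s,1\}$.

\smallskip
\noindent{\bf Step 1.} \emph{An estimate depending on $N$.}
Take any $N\ge1+1/t$ for which $\Lambda^*$ is finite, and define
$$
W(\zeta)=\sum_{k\ge0}\Lambda^*(\varphi_\zeta(k)).
$$
By \eqref{strip} and \eqref{lip},
\begin{equation}\label{VW}
V_\lambda(\zeta)\le\int_0^\infty\Lambda^*(\varphi_\zeta(x))\,dx\le e^NW(\zeta).
\end{equation}
The number $\widetilde E(w)^t$ is at most the mean of $E_{j(w)}^t$ on $I_w$. So Lemma~\ref{lem:absorb} and \eqref{avg} yield
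\begin{equation}\label{WM}
W\lesssim\sum_{k\ge0}\sum_{j\ge0}e^{-|j-k|}\big(M(E_j^t)\big)^{1/t}\lesssim\sum_{j\ge0}\big(M(E_j^t)\big)^{1/t}.
\end{equation}
Using \eqref{FS1} with $a=1/t$ and $b=s/t$, and then \eqref{sumE}, we get
\begin{equation}\label{Wd}
\|W\|_s\le C(s,N)\Big\|\sum_jE_j\Big\|_s\le C(s,N)\,T_0\,\|d_\lambda\|_s .
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{The choice of $N$.}
So far $N$ depends on $\lambda$. But Step 1 shows that $V_\lambda\in L^s$. By \eqref{trivial} and Proposition~\ref{prop:growth}, $\Lambda^*$ is then finite for every $N\ge1/s$. Hence Step 1 applies with $N=1+1/t$, and the first assertion is proved.

\smallskip
\noindent{\bf Step 3.} \emph{Large values of $s$.}
Let $s\ge2$, so that $t=1/2$ and $N=3$. In this step the constants do not depend on $s$. If $v\ge0$ and $s'=s/(s-1)$, then \eqref{WM}, \eqref{FS2} and \eqref{sumE} give
$$
\int_\T Wv\,dm\lesssim\int_\T d_\lambda\,Mv\,dm\lesssim s\,\|d_\lambda\|_s\|v\|_{s'} ,
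$$
because the norm of $M$ on $L^{s'}$ is $O(s)$. Thus $\|W\|_s\lesssim s\|d_\lambda\|_s$. Also $\Lambda^*(0)\le\|W\|_1\lesssim\|d_\lambda\|_1$, by \eqref{Wd} with exponent $1$.

Let $T=T(\theta)$. Lemma~\ref{lem:cross}, H\"older's inequality, \eqref{sumE} and \eqref{VW} show that
\begin{align*}
V_\lambda(\zeta)&\lesssim\Lambda^*(0)+\int_0^\infty E_T(x,\zeta)^\theta\,\Lambda^*(\varphi_\zeta(x+T/2))^{1-\theta}\,dx\\
&\lesssim\|d_\lambda\|_1+d_\lambda(\zeta)^\theta\,W(\zeta)^{1-\theta}.
\end{align*}
One more application of H\"older's inequality gives $\|V_\lambda\|_s\lesssim s^{1-\theta}\|d_\lambda\|_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is in \eqref{trivial}. If $\mathcal I_s(\lambda)$ is finite, then $\lambda$ has moderate growth by Proposition~\ref{prop:growth}. So Proposition~\ref{prop:main} and \eqref{trivial} give the second inequality, with $K_s\le C(\theta)s^{1-\theta}$ for $s\ge2$ and every $\theta<1/2$.

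For the density of Example~\ref{ex1}, $\mathcal I_s(\lambda)$ is bounded in $s$. Integrating over the arc $\{e^{it}:|t|\le e^{-s}\}$ we see that $\|V_\lambda\|_s\gtrsim s^{1-\alpha}$ for large $s$. Since $\alpha\in(1/2,1)$ is arbitrary, the limit follows.
\end{proof}

\subsection{Consequences}

Taking $\lambda=|f|^p$ and $s=q/p$ we obtain the description of $RM(p,q)$ announced in the introduction.

\begin{corollary}\label{cor:RM}
Let $0<p,q<\infty$. Then \eqref{main} holds for every analytic function $f$ in $\D$. In particular, an analytic function $g$ satisfies the intrinsic Hardy condition $\mathcal I_q(|g'|)<+\infty$ if and only if $g'\in RM(1,q)$, and these functions form a linear space.
\end{corollary}

The linearity is not visible in the definition, since the short curves of two functions need not be related.

\begin{corollary}\label{cor:exp}
Let $0<a<2$. There are constants $c,C>0$, depending only on $a$, such that
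$$
\int_\T\exp(c\,V_\lambda^a)\,dm\le C
$$
for every density with $d_\lambda\le1$ in $\D$. If $a>2$, there is a density of the form $|g'|$, with $d_\lambda\le1$, for which the integral diverges for every $c>0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\|V_\lambda\|_s\lesssim s^{1/a}$ for $s\ge2$, and it suffices to expand the exponential. For $a>2$, take a multiple of the function in Example~\ref{ex1} with $a(1-\alpha)>1$.
\end{proof}

Our argument does not decide the case $a=2$.

\begin{remark}
Let $G$ be a hyperbolic plane domain, $\pi:\D\to G$ a universal covering map and $\lambda=|\pi'|$. Then $V_\lambda(\zeta)$ is the Euclidean length of a hyperbolic geodesic ray of $G$. The number $d_\lambda(r\zeta)$ is the infimum of the lengths of the curves in $G$ that are homotopic, with fixed end points, to an initial piece of that ray. So Theorem~\ref{thm:main} is a Gehring--Hayman theorem in the mean for all such domains, with a constant that does not depend on the domain. In the same way it applies to conformally parametrized minimal discs in $\mathbb R^n$. Their induced metrics have the form $(\sum_j|f_j|^2)^{1/2}|dz|$ with analytic $f_j$, and these are densities.
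\end{remark}

\section{Curves ending on the unit circle}

\subsection{The sharp growth condition}

By Example~\ref{ex2}, some growth restriction is necessary in Proposition~\ref{prop:main}. That example lies exactly at the threshold.

\begin{theorem}\label{thm:boundary}
Let $0<s<\infty$ and let $\lambda$ be a density on $\D$ such that
\begin{equation}\label{littleo}
\log^+\lambda(z)=o\Big(\frac1{1-|z|}\Big),\qquad |z|\to1 .
\end{equation}
Then $\|d_\lambda\|_s\le\|V_\lambda\|_s\le C(s)\|d_\lambda\|_s$, with the constant of Proposition~\ref{prop:main}. The statement is false if $o$ is replaced by $O$.
\end{theorem}

Thus, under \eqref{littleo}, a function $f$ belongs to $RM(p,q)$ as soon as almost every $\zeta\in\T$ is the end of some curve from $0$ on which the $L^p$ norm of $f$ is at most $u(\zeta)$, for a function $u\in L^q$. The condition holds for all functions in the Smirnov class and for their derivatives. The theorem is of Phragm\'en--Lindel\"of type; for results of this type along radii, see Dahlberg \cite{Da}.

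\begin{proof}
The last assertion is Example~\ref{ex2}. For the first one we may assume that $\|d_\lambda\|_s\le1$. By Proposition~\ref{prop:main}, it is enough to prove that $\lambda$ has moderate growth. Put
$$
\delta(z)=e^{-\beta(0,z)}=\frac{1-|z|}{1+|z|},\qquad\varepsilon(t)=\sup\{\delta(z)\log^+\lambda(z):\ \delta(z)\le t\}.
$$
Then $\varepsilon$ is nondecreasing and, by \eqref{littleo}, $\varepsilon(t)\to0$ as $t\to0$. We claim that, for all small $t$,
\begin{equation}\label{rec}
\varepsilon(t)\le Ct\log(1/t)+(1+Ct)\,\varepsilon(t^2).
\end{equation}
Iterate \eqref{rec} along $t,t^2,t^4,\dots$. The product of the factors $1+Ct^{2^k}$ is bounded and $\varepsilon(t^{2^k})\to0$. So $\varepsilon(t)\lesssim t\log(1/t)$, which means that $\lambda$ has moderate growth. It remains to prove \eqref{rec}. Fix a small $t$.

\smallskip
\noindent{\bf Step 1.} \emph{Enclosing a point between two short curves.}
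Divide $\T$ into $n=\lceil t^{-3}\rceil$ equal consecutive arcs. Each of them contains a point where $d_\lambda\le n^{1/s}$. So there are points $z_k\in\D$, at distance less than $t^3$ from the $k$-th arc, and polygonal curves $\gamma_k$ from $0$ to $z_k$ such that
$$
L_\lambda(\gamma_k)\le X:=2n^{1/s}.
$$
Indices are taken modulo $n$, and we write $\Gamma=\bigcup_k\gamma_k$.

For each $k$, let $\zeta=z_k/|z_k|$ and use the coordinate $w=x+iy=i(\zeta-z)/(\zeta+z)$ in the upper half-plane. In this coordinate
\begin{equation}\label{half}
|w|\ge\delta(z),\qquad|\zeta-z|\le2|w|,\qquad\frac1{\delta(z)}\le2\cosh\beta(0,z)=\frac{1+|w|^2}{y}.
\end{equation}
The point $z_k$ lies on the imaginary axis, and both $z_k$ and $z_{k+1}$ satisfy $|w|\lesssim t^3$. Let $\rho$ be the value of $|w|$ at $z_{k+1}$, and let $R=t^2/2$. After a reflection if necessary, $x\ge0$ at $z_{k+1}$. Let $\sigma_k\subset\D$ be the set that corresponds to
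$$
(0,iR]\ \cup\ \{|w|=\rho,\ x\ge0,\ y>0\}.
$$
By \eqref{half}, $\delta(z)\le1-|z|\le t^2$ on $\sigma_k$. The set $\sigma_k$ contains a path $\Pi_k$ from $z_k$ to $z_{k+1}$ that stays within distance $Ct^3$ of the $k$-th arc.

Let $z\notin\Gamma$ with $\delta(z)\ge t/2$. The closed curve $\sum_k\Pi_k$ winds once around $z$, and it is the sum of the closed curves $\gamma_k+\Pi_k-\gamma_{k+1}$. One of these has nonzero winding number around $z$. Fix such a $k$, and let $\Omega$ be the component of $\C\setminus(\gamma_k\cup\gamma_{k+1}\cup\overline{\sigma_k})$ that contains $z$. Then $\overline\Omega\subset\D$. Since the removed set is connected, $\Omega$ is simply connected. Moreover,
$$
\dist(z,\partial\Omega)\ge\min\{\dist(z,\Gamma),t/4\}.
$$

\smallskip
\noindent{\bf Step 2.} \emph{A barrier for $\sigma_k$.}
The function $F(w)=\sqrt{w^2+R^2}$ maps the upper half-plane slit along $(0,iR]$ conformally onto the upper half-plane. Put $b=\sqrt{\rho^2+R^2}$ and
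$$
H(w)=\frac{y}{|w|^2}+\frac{4\rho}{b}\,\frac{\im F(w)}{|F(w)-b|^2}.
$$
This function is positive and harmonic in the slit half-plane. It extends continuously to the slit, where it equals $1/y$.

On the open quarter of circle, $F$ takes values in the first quadrant and $|F|\le b$. Hence
$$
\im F=\frac{xy}{\re F}\ge\frac{xy}{b},\qquad|F-b|=\frac{|w^2-\rho^2|}{|F+b|}\le\frac{2\rho y}{b},
$$
and so
$$
H\ge\frac y{\rho^2}+\frac{x}{\rho y}\ge\frac{y^2+x^2}{\rho^2y}=\frac1y .
$$
Regard $H$ as a function on $\D$ and put $\kappa=(1+R^2)\varepsilon(t^2)$. By \eqref{half},
\begin{equation}\label{barrier}
\log\lambda\le\kappa H\quad\text{on }\sigma_k .
\end{equation}
At the point $z$ we have $|w|\ge\delta(z)\ge t/2$, while $R\le b\le t^2$. Therefore $|F-b|\ge|w|/2$ and
\begin{equation}\label{far}
H(z)\le\frac{1+8\rho/R}{|w|}\le\frac{1+Ct}{\delta(z)} .
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Proof of \eqref{rec}.}
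The function $\lambda e^{-\kappa H}$ is a density on $\Omega$, continuous on $\overline\Omega$. It is at most $\lambda$ everywhere, and at most $1$ on $\sigma_k$ by \eqref{barrier}. Lemma~\ref{lem:two} gives
$$
\lambda(z)\,e^{-\kappa H(z)}\dist(z,\partial\Omega)\le2X .
$$
Now let $\delta(a)=t$. On $B(a,t^2)$ we have $\delta\ge t-2t^2$. By \eqref{far}, every $z\in B(a,t^2)\setminus\Gamma$ satisfies
$$
\lambda(z)\le\frac{A}{\min\{\dist(z,\Gamma),t/4\}},\qquad A=2X\exp\Big(\frac{(1+Ct)\varepsilon(t^2)}t\Big).
$$
We apply Lemma~\ref{lem:interior} on $B(a,t^2)$ with $\nu=1$. If $\dist(z,\Gamma)>r(z)$, then alternative (1) holds. Otherwise some $\gamma_k$ joins $\overline B(z,r(z))$ to $0$, and alternative (2) holds. Hence $\lambda(a)\lesssim At^{-2}$. Since $X\lesssim t^{-3/s}$,
$$
t\log^+\lambda(a)\le Ct\log(1/t)+(1+Ct)\,\varepsilon(t^2).
$$
The right side is nondecreasing for small $t$, and \eqref{rec} follows.
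\end{proof}

\subsection{An almost everywhere version}

The last result needs no integrability of $d_\lambda$.

\begin{theorem}\label{thm:ae}
Let $\lambda$ be a density of moderate growth, and assume that $U(\zeta)=\sup_{0\le r<1}\Lambda(r\zeta)$ belongs to $L^t$ for some $t>0$. Then $V_\lambda(\zeta)<+\infty$ for almost every $\zeta\in\T$ such that $d_\lambda(\zeta)<+\infty$.
\end{theorem}

\begin{proof}
We may assume that $t\le1/2$. Take $N\ge2/t$ such that $\Lambda^*$ is finite, and put $a=Nt\ge2$. Fix $K>0$ and let $Y=\{\zeta\in\T:d_\lambda(\zeta)\le K\}$. By the theorems of Lebesgue and Egorov, $Y$ is, up to a null set, a countable union of compact sets $F$ with the following property: there is $n$ such that $|I\cap Y|\ge|I|/2$ for every arc $I$ that meets $F$ and has $|I|\le e^{-n}$. Fix one such $F$.

By \eqref{VW} and Lemma~\ref{lem:absorb}, it suffices to prove that
$$
\sum_{k\ge0}\ \sup_w\ \widetilde E(w)\,e^{-N\beta(\varphi_\zeta(k),w)}<+\infty
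$$
for almost every $\zeta\in F$. We split the points $w$ into three classes.

If $j(w)<n$, then $\widetilde E(w)$ is bounded and $\beta(\varphi_\zeta(k),w)\ge k-n$. So the corresponding series converges.

If $j=j(w)\ge n$ and $I_w$ meets $F$, then $\widetilde E(w)^t$ is at most twice the mean of $\chi_YE_j^t$ on $I_w$. By \eqref{avg}, the corresponding series is $\lesssim\sum_j(M(\chi_YE_j^t))^{1/t}$. This function is integrable by \eqref{FS1}, since $\sum_j\chi_YE_j\le T_0K$.

For the remaining points, $I_w\subset\T\setminus F$, and we use an integral of Marcinkiewicz type. Write $D(\xi)=\dist(\xi,F)$. On the middle half of $I_w$ we have $e^{-j(w)}\lesssim D(\xi)$. Also $E_j\le T_0U$, as we see by crossing along the radius. Averaging over the middle half of $I_w$ and using \eqref{geom},
$$
\big(\widetilde E(w)\,e^{-N\beta(\varphi_\zeta(k),w)}\big)^t\lesssim\int_{\T\setminus F}U(\xi)^tD(\xi)^{a-1}\frac{e^{-ka}}{(e^{-k}+|\zeta-\xi|)^{2a}}\,dm(\xi).
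$$
The right side does not depend on $w$. Its sum over $k$ is at most a constant times
$$
J(\zeta)=\int_{\T\setminus F}\frac{U(\xi)^tD(\xi)^{a-1}}{|\zeta-\xi|^{a}}\,dm(\xi).
$$
Since $\int_F|\zeta-\xi|^{-a}\,dm(\zeta)\lesssim D(\xi)^{1-a}$, we get $\int_FJ\,dm\lesssim\|U\|_t^t$. Thus $J$ is finite almost everywhere on $F$. As $\ell^t\subset\ell^1$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:ae}
Let $g$ belong to the Bloch space or to $H^t$ for some $t>0$. For almost every $\zeta\in\T$, the following are equivalent:
\begin{enumerate}
\item $g$ maps some curve ending at $\zeta$ onto a curve of finite length;
\item $\int_0^1|g'(r\zeta)|\,dr<+\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\lambda=|g'|$. Condition (1) implies that $d_\lambda(\zeta)$ is finite. If $g$ is a Bloch function, then $\Lambda$ is bounded. If $g\in H^t$, Cauchy's estimate shows that $\lambda$ has moderate growth and that $U$ is dominated by a nontangential maximal function of $g$, which belongs to $L^t$. In both cases Theorem~\ref{thm:ae} applies.
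\end{proof}

By Example~\ref{ex1}, the exceptional set need not be empty, even for bounded functions. Applied to the Blaschke products of Rudin \cite{Ru}, the corollary shows that for almost every $\zeta$ the image of \emph{every} curve ending at $\zeta$ has infinite length.

\end{document}
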